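\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\vec}[1]{\underline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PP}{{\mathbb P}^1({\mathbb F}_q)}

\begin{document}

\title{Weight distribution and complete weight hierarchy of cyclic codes with arbitrarily many generalized Niho type zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize{
Xiong, Li, Zhou and Ding, and later Xiong and Li, studied two families of cyclic codes with arbitrarily many zeroes of generalized Niho type. They listed the possible weights and expressed the frequencies through the inverse of a Vandermonde matrix. We place these codes in a single family, over any finite field, and sharpen and extend their results in three ways. We give the weight distribution in closed form and decide which weights occur. We determine every generalized Hamming weight and prove the chain condition, extending the theorem of Helleseth and Kumar on the Kasami codes to any number of zeroes. Finally, we show that the one coprimality hypothesis that we use is necessary for both formulas. The main tool is a sharp inequality for the values of an additive space of polynomials over a finite field.
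}
\end{abstract}

\section{Introduction}\label{sec-intro}

Cyclic codes are easy to describe and to implement, but their finer parameters are known only for special families. Those with zeroes of Niho type \cite{Niho} are among the few families for which exact results are available with no restriction on the number of zeroes.

Let $\ell$ be a prime power and let $\C$ be a cyclic code over $\gf_\ell$. As in \cite{XLZD}, the \emph{zeroes} of $\C$ are the roots of its parity-check polynomial, counted up to conjugacy over $\gf_\ell$. The \emph{weight distribution} of $\C$ records the number of codewords of each Hamming weight. The \emph{support} $\supp(\mathcal D)$ of a subcode $\mathcal D$ is the set of positions at which some word of $\mathcal D$ is non-zero. The \emph{$r$-th generalized Hamming weight} of $\C$ is
\[\delta_r(\C):=\min\{|\supp(\mathcal D)| : \mathcal D\subseteq\C,\ \dim_{\gf_\ell}\mathcal D=r\},\qquad 1\le r\le\dim\C .\]
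Thus $\delta_1$ is the minimum distance. The sequence $(\delta_r)_r$ is the \emph{weight hierarchy}; it governs the performance of $\C$ on the wire-tap channel of type II \cite{Wei}. The code satisfies the \emph{chain condition} if all these minima are attained by a nested sequence of subcodes.

Building on \cite{LZH,LFG}, Xiong, Li, Zhou and Ding \cite{XLZD} considered two families of cyclic codes over prime fields, with $t+1$ and $t$ generalized Niho type zeroes. They proved that these codes have at most $2t+1$ and $2t$ non-zero weights respectively. They obtained the frequencies as the solution of a Vandermonde system whose right-hand side involves sums over partitions. Xiong and Li \cite{XL} extended this description to arbitrary alphabets under weaker coprimality conditions. In this paper we solve the system in closed form, show that a coprimality condition cannot be avoided, and determine the complete weight hierarchy of all these codes. The last of these is our main result.

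The first step is to recognize each code as a Reed--Solomon code concatenated with a repeated simplex code. This idea is not new: Shi, Krotov and Sol\'e \cite{SKS} used it to derive the weight distribution of the Kasami codes and of their generalized Kasami codes, and codes of length $q+1$ also accompany Niho type sequences in \cite{CLXZ}. Concatenation gives the weight distribution at once. It does not give the hierarchy, because a subcode over the small field need not be linear over the field of the Reed--Solomon code. The closest earlier result on the hierarchy is due to Helleseth and Kumar \cite{HK}, who determined it and proved the chain condition for the binary Kasami codes, a subfamily with two zeroes. For irreducible cyclic codes see \cite{YLFL}, and for a different family with arbitrarily many zeroes see \cite{XLG,Li}. We know of no earlier determination of the hierarchy of the codes of \cite{XLZD,XL} in general.

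Section \ref{sec-2} defines the codes and states Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, which are proved in Sections \ref{sec-3}, \ref{sec-4} and \ref{sec-5}. Theorem \ref{thm2} rests on an inequality for spaces of polynomials (Proposition \ref{key}). Its two ranges need different methods, and they are treated in Section \ref{sec-app1} (Appendix I) and Section \ref{sec-app2} (Appendix II).

\section{A family of cyclic codes with generalized Niho type zeroes}\label{sec-2}

Throughout, $\ell$ is a prime power, $m\ge1$, $q:=\ell^m$, $\gamma$ is a generator of $\gf_{q^2}^*$, and $\tr$ is the trace from $\gf_q$ to $\gf_\ell$. Fix integers $g,h$ and $k\ge1$, and put
\begin{equation}\label{eq:d}
d_j:=g(q+1)+(k-1)h+jh(q-1),\qquad 0\le j\le k-1 .
\end{equation}
In other words, the $d_j$ form an arithmetic progression with difference $h(q-1)$ whose first term is congruent to $(k-1)h$ modulo $q+1$. They are all congruent modulo $q-1$, and $qd_j\equiv d_{k-1-j}\pmod{q^2-1}$. Let
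\[V:=\{\vec a=(a_0,\ldots,a_{k-1})\in\gf_{q^2}^k : a_{k-1-j}=a_j^q \mbox{ for all } j\},\]
a $k$-dimensional space over $\gf_q$. For $\vec a\in V$ the function $F_{\vec a}(x):=\sum_j a_jx^{d_j}$ maps $\gf_{q^2}^*$ into $\gf_q$. \emph{The cyclic code $\C=\C(k,h,g)$ of length $q^2-1$ over $\gf_\ell$ consists of the words}
\begin{equation}\label{eq:c}
c(\vec a):=\Big(\tr\big(F_{\vec a}(\gamma^i)\big)\Big)_{i=0}^{q^2-2},\qquad \vec a\in V .
\end{equation}
Its zeroes are the $\gamma^{-d_j}$. Define
\begin{equation}\label{eq:N}
e:=\gcd(h,q+1),\qquad n:=\frac{q+1}{e},\qquad N:=\gcd\left(\frac{d_0}{e},\frac{q-1}{\ell-1}\right),
\end{equation}
noting that $e$ divides $d_0$.

The first family of \cite{XLZD} is the case $\ell=2$, $k=2t+1$, with the exponents $(jh+\triangle/2)(q-1)+\triangle$ for $-t\le j\le t$. The second is the case $\ell$ prime, $k=2t$, with the exponents $(jh+(\triangle-h)/2)(q-1)+\triangle$ for $1-t\le j\le t$. In both, $d_0\equiv\triangle\pmod{q-1}$, so the hypothesis $\gcd(\triangle,q-1)=1$ of \cite{XLZD} implies $N=1$. The conditions of \cite{XL} also imply $N=1$. The codes there are written over a single period, so their lengths and weights are ours divided by $\gcd(d_0,\ldots,d_{k-1},q^2-1)$.

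\begin{thm}\label{thm1}
Let $N=1$ and $1\le k\le n$. Then $\C$ has dimension $km$, and its non-zero weights are among
\[w_j=\frac{\ell-1}{\ell}\left(q^2-(je-1)q\right),\qquad 0\le j\le k-1 .\]
The frequency of $w_j$ is
\begin{equation}\label{eq:mu}
\mu_j=\binom nj\sum_{i=0}^{k-1-j}(-1)^i\binom{n-j}{i}\left(q^{k-j-i}-1\right).
\end{equation}
All the $\mu_j$ are positive, except that $\mu_0=0$ when $k=2$ and $e=1$. Apart from this case, $\C$ has exactly $k$ non-zero weights.
\end{thm}

\begin{thm}\label{thm2}
Let $N=1$ and $1\le k\le n$. For $1\le r\le km$ write $r=sm+b$ with $0\le s\le k-1$ and $1\le b\le m$. Then
\[\delta_r(\C)=\begin{cases}
e\,(n-k+1)\left(q-\ell^{m-b}\right) & \mbox{if } s=0,\\[1mm]
e\left((n-k+s)(q-1)+q-\ell^{m-b}\right) & \mbox{if } s\ge1 .
\end{cases}\]
Moreover $\C$ satisfies the chain condition.
\end{thm}

It is natural to ask whether the hypothesis $N=1$ can be weakened or dropped. It cannot.

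\begin{thm}\label{thm3}
\begin{itemize}
\item[(i).] Let $2\le k\le n$ and $N>1$. Then $\C$ has neither the weight distribution of Theorem \ref{thm1} nor the weight hierarchy of Theorem \ref{thm2}.
\item[(ii).] Let $\ell=5$ and $m\equiv2\pmod4$. The code $\C(5,1,0)$ has $N=2$ and more than $\sqrt q$ distinct non-zero weights. So without the hypothesis $N=1$, the number of weights is not bounded in terms of $k$.
\end{itemize}
\end{thm}

Some remarks on these statements are in order.
\begin{enumerate}
\item[1)] The restriction $k\le n$ is harmless. If $N=1$ and $k>n$, Theorems \ref{thm1} and \ref{thm2} hold with $k$ replaced by $n$ (see the end of Section \ref{sec-4}).
\item[2)] The list of possible weights in Theorem \ref{thm1} is that of \cite{XLZD,XL}. The right-hand side of (\ref{eq:mu}) is the classical weight distribution of an MDS code \cite[Ch.~11]{MS}. For $k=3$ and $e=1$ in characteristic two, this link appears in \cite{SKS}.
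\item[3)] For $\ell=2$, the code $\C(3,q/2+1,-1)$ is the Kasami code, and Theorem \ref{thm2} is then the result of \cite{HK}.
\item[4)] The hierarchy in Theorem \ref{thm2} is the best possible for a code of this shape. If the Reed--Solomon code is replaced by any linear $[n,k]$ code over $\gf_q$, no generalized Hamming weight increases (see Section \ref{sec-4}).
\end{enumerate}

We illustrate the results with the two codes that were computed in \cite[Section 2]{XLZD}.

\begin{exam}
Let $\ell=2$, $q=16$ and $(k,h,g)=(5,2,4)$. The exponents are $76,106,136,166,196$, and $e=N=1$, $n=17$. The weights $104$, $112$, $120$, $128$, $136$ have frequencies $35700$, $30600$, $250920$, $377655$, $353700$ by (\ref{eq:mu}), in agreement with \cite{XLZD}. For instance $\mu_3=\binom{17}{3}(255-14\cdot15)=30600$. By Theorem \ref{thm2}, the hierarchy of this $[255,20]$ code is
\begin{gather*}
104,156,182,195,\quad 203,207,209,210,\quad 218,222,224,225,\\
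233,237,239,240,\quad 248,252,254,255. \qquad\square
\end{gather*}
\end{exam}

\begin{exam}
Let $\ell=3$, $q=9$ and $(k,h,g)=(6,3,1)$. Modulo $80$ the exponents are $25,49,73,17,41,65$, and $e=N=1$, $n=10$. The weights $30$, $36$, $42$, $48$, $54$, $60$ have frequencies $2016$, $6720$, $40320$, $113760$, $205040$, $163584$, again as in \cite{XLZD}. The hierarchy of this ternary $[80,12]$ code is
\[30,40,\quad 46,48,\quad 54,56,\quad 62,64,\quad 70,72,\quad 78,80. \qquad\square\]
\end{exam}

\section{Proof of Theorem \ref{thm1}}\label{sec-3}

Let $R_D$ be the space of homogeneous polynomials of degree $D$ in $\gf_q[X,Y]$, together with $0$, and put $R:=R_{k-1}$. We identify $(X,Y)\in\gf_q^2$ with $X+\gamma Y\in\gf_{q^2}$, so that forms can be evaluated at elements of $\gf_{q^2}$. Put
\[\beta:=\gamma^{q+1},\qquad K:=\langle\gamma^n\rangle,\qquad z_i:=\gamma^{hi}\quad(0\le i<n).\]
Then $\beta$ generates $\gf_q^*$, the group $K$ has order $e(q-1)$, and $\gf_{q^2}^*$ is the disjoint union of the cosets $\gamma^iK$, $0\le i<n$. Since $\gamma^{hi}\in\gf_q$ if and only if $n\mid i$, the $z_i$ represent $n$ distinct points of the projective line $\PP$. The first lemma makes no assumption on $N$.

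\begin{lemma}\label{lem1}
\begin{itemize}
\item[1)] There is an $\gf_q$-linear bijection $\vec a\mapsto f_{\vec a}$ from $V$ to $R$ such that
\[F_{\vec a}(\gamma^i\kappa)=\beta^{gi}\kappa^{d_0}f_{\vec a}(z_i)\qquad(0\le i<n,\ \kappa\in K).\]
\item[2)] The map $\kappa\mapsto\kappa^{d_0}\gf_\ell^*$ is a homomorphism from $K$ onto the subgroup of index $N$ in $\gf_q^*/\gf_\ell^*$. Its fibres have $eN(\ell-1)$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f_{\vec a}:=\sum_ja_j(X+\gamma Y)^{k-1-j}(X+\gamma^qY)^j$. Raising the coefficients to the $q$-th power exchanges the terms $j$ and $k-1-j$, so $f_{\vec a}\in R$. The two linear forms are independent, so $\vec a\mapsto f_{\vec a}$ is injective, and it is bijective because both spaces have dimension $k$. As $d_j=g(q+1)+h(k-1-j)+hjq$, we have $F_{\vec a}(x)=x^{g(q+1)}f_{\vec a}(x^h)$. For $\kappa\in K$ we have $\kappa^{h(q-1)}=1$, because $q+1$ divides $nh$. Hence $\kappa^{d_j}=\kappa^{d_0}$ for all $j$, and 1) follows.

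For 2), note that $(\gamma^n)^{d_0}=\beta^{d_0/e}$ and that $\beta^{(q-1)/(\ell-1)}$ generates $\gf_\ell^*$. These two elements generate the subgroup of index $N$ in $\gf_q^*$. So the image has $(q-1)/(N(\ell-1))$ elements, which gives the size of the fibres.
\end{proof}

For an $\gf_\ell$-subspace $H\subseteq R$, put $\C_H:=\{c(\vec a):f_{\vec a}\in H\}$ and $H(z):=\{f(z):f\in H\}$. The latter is an $\gf_\ell$-subspace of $\gf_q$.

\begin{lemma}\label{lem2}
If $N=1$, then
\[|\supp(\C_H)|=e\sum_{i=0}^{n-1}\left(q-\frac{q}{|H(z_i)|}\right).\]
\end{lemma}

\begin{proof}
Fix $i$ and put $A:=\beta^{gi}H(z_i)$. By Lemma \ref{lem1}, the position $\gamma^i\kappa$ lies in the support if and only if $\tr(\kappa^{d_0}A)\ne\{0\}$. This condition depends only on the class of $\kappa^{d_0}$ in $\gf_q^*/\gf_\ell^*$, and every class arises from $e(\ell-1)$ elements $\kappa$. So the number of such $\kappa$ is $e$ times the number of $y\in\gf_q^*$ with $\tr(yA)\ne\{0\}$. The trace form is non-degenerate, so the latter number is $q-q/|A|$.
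\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.} Let $f=f_{\vec a}\ne0$ vanish at exactly $j$ of the $z_i$. Then $j\le k-1<n$. Lemma \ref{lem2} with $H=\gf_\ell f$ shows that $c(\vec a)$ has weight $e(n-j)(q-q/\ell)=w_j>0$. In particular $\dim\C=km$.

The number of non-zero forms in $R$ that vanish at $u$ prescribed points is $q^{k-u}-1$ for $u\le k-1$, and $0$ for $u\ge k$. Inclusion--exclusion now gives (\ref{eq:mu}).

Let $L_i$ be a linear form vanishing at $z_i$. For $1\le j\le k-1$, the form $L_0^{k-j}L_1\cdots L_{j-1}$ shows that $\mu_j>0$. For $j=0$, take a non-zero constant if $k=1$ and an irreducible form of degree $k-1$ if $k\ge3$. If $k=2$, a linear form with no zero among the $z_i$ exists exactly when $n<q+1$, that is, when $e>1$. \qquad$\square$

\section{Proof of Theorem \ref{thm2}}\label{sec-4}

Let $H$ be an $\gf_\ell$-subspace of $R_D$. The size of $H(z)$ depends only on the point of $\PP$ that $z$ represents, so we may define
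\[\rho_z:=\frac{q}{|H(z)|},\qquad T(H):=\sum_{z\in\PP}(\rho_z-1).\]
Each $\rho_z$ is a positive integer. The following inequality is proved in Appendix I for $s=1$ and in Appendix II for $s\ge2$.

\begin{prop}\label{key}
Let $D\le q$, and let $H\subseteq R_D$ be an $\gf_\ell$-subspace of dimension $r=sm+b$, where $s\ge1$ and $1\le b\le m$. Then
\[T(H)\le(D-s)(q-1)+\ell^{m-b}-1 .\]
\end{prop}

We apply it with $D=k-1\le n-1\le q$.

\subsection{The lower bound}
Let $H\subseteq R$ have dimension $r=sm+b$. If $s\ge1$, then Lemma \ref{lem2} and Proposition \ref{key} give
\[|\supp(\C_H)|\ge e\big(n(q-1)-T(H)\big)\ge e\left((n-k+s)(q-1)+q-\ell^{m-b}\right).\]

If $s=0$, we use the standard averaging argument. Every non-zero $f\in H$ is non-zero at $n-k+1$ or more of the $z_i$, and exactly $\ell^b(1-1/|H(z_i)|)$ elements of $H$ are non-zero at $z_i$. Hence
\[\ell^b\sum_{i=0}^{n-1}\left(1-\frac1{|H(z_i)|}\right)\ge(n-k+1)(\ell^b-1).\]
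By Lemma \ref{lem2}, $|\supp(\C_H)|\ge e(n-k+1)(q-\ell^{m-b})$.

\subsection{A chain that attains the bound}
Choose $\gf_\ell$-subspaces $A_1\subset\cdots\subset A_m=\gf_q$ with $\dim A_b=b$. For $r=sm+b$ put $\nu:=k-1-s$ and
\[H_r:=\{f\in R: f(z_i)=0\mbox{ for }0\le i<\nu,\ f(z_\nu)\in A_b\}.\]
Evaluation at $z_0,\ldots,z_{k-1}$ is a bijection from $R$ to $\gf_q^k$. Therefore $\dim H_r=r$ and $H_1\subset H_2\subset\cdots\subset H_{km}$.

In the sum of Lemma \ref{lem2} for $H_r$, the first $\nu$ terms vanish and the next equals $q-\ell^{m-b}$. Each of the remaining $n-k+s$ terms is at most $q-1$. If $s=0$, each is at most $q-\ell^{m-b}$, because $|H_r|=\ell^b$. So $|\supp(\C_{H_r})|$ does not exceed the lower bound above, and Theorem \ref{thm2} is proved. \qquad$\square$

\medskip
This construction uses only the existence of an information set, which justifies remark 4). As for remark 1), Lemmas \ref{lem1} and \ref{lem2} show that $c(\vec a)$ and the vector $(f_{\vec a}(z_i))_i$ determine each other, and that the sizes of supports depend only on these vectors. For every $k\ge n$ the vectors fill $\gf_q^n$. So the weight distribution and the hierarchy are those of the case $k=n$.

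\section{Proof of Theorem \ref{thm3}}\label{sec-5}

\subsection{Part (i)}
We may assume that $\dim\C=km$, since otherwise both conclusions fail. Note that $m\ge2$ because $N>1$. By Lemma \ref{lem1}, the coordinates of $\C$ are the non-zero $\gf_\ell$-linear functionals
\[f\mapsto\tr\left(\beta^{gi}\kappa^{d_0}f(z_i)\right)\]
on $R$. As $k\ge2$, the evaluations at two different $z_i$ are independent over $\gf_q$. So two coordinates are proportional over $\gf_\ell$ exactly when they have the same $i$ and the same class $\kappa^{d_0}\gf_\ell^*$. The coordinates therefore fall into proportionality classes of size $\Lambda:=eN(\ell-1)$.

The coordinates that vanish on a given hyperplane of $\C$ form one such class or none. Hence $\delta_{km-1}(\C)=q^2-1-\Lambda$. The formula of Theorem \ref{thm2} gives $q^2-1-e(\ell-1)$ instead.

For a uniformly random $f\in R$, coordinates from different classes are pairwise independent. So the weight of a random codeword has variance
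\[\Lambda^2\cdot\frac{q^2-1}{\Lambda}\cdot\frac{\ell-1}{\ell^2}=Ne(q^2-1)\frac{(\ell-1)^2}{\ell^2}.\]
The distribution in Theorem \ref{thm1}, with the zero word included, is that of $eq(1-1/\ell)\cdot\#\{i:f(z_i)\ne0\}$. The $f(z_i)$ are uniform and pairwise independent, so its variance is
\[e^2q^2\frac{(\ell-1)^2}{\ell^2}\cdot\frac{n(q-1)}{q^2}=e(q^2-1)\frac{(\ell-1)^2}{\ell^2}.\]
The two variances differ, which proves (i).

\subsection{Part (ii)}
Here $e=1$, $n=q+1$, $d_0=4$ and $K=\gf_q^*$. Since $(q-1)/4\equiv m\equiv2\pmod4$, we have $N=2$. Let $\eta$ be the quadratic character of $\gf_q$, with $\eta(0)=0$. As $m$ is even, $\eta$ is trivial on $\gf_5^*$ and its Gauss sum is $G=\pm\sqrt q$ \cite[Theorem 5.15]{LN}. Both $\kappa\mapsto\kappa^4$ and $\kappa\mapsto\kappa^2$ induce homomorphisms from $\gf_q^*$ onto the subgroup of index $2$ in $\gf_q^*/\gf_5^*$. So for $y\in\gf_q^*$,
\[\#\{\kappa:\tr(y\kappa^4)\ne0\}=\#\{\kappa:\tr(y\kappa^2)\ne0\}=\tfrac45\left(q-\eta(y)G\right).\]
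By Lemma \ref{lem1}, a quartic form $f$ with $j$ zeros in $\PP$ gives a codeword of weight
\begin{equation}\label{eq:ell}
\frac45\Big(q(q+1-j)-G\sum_{z\in\PP}\eta(f(z))\Big).
\end{equation}

By Waterhouse \cite[Theorem 4.1]{Wat}, for every integer $\tau$ prime to $5$ with $|\tau|\le2\sqrt q$, there is an elliptic curve $y^2=x^3+\alpha_1x+\alpha_0$ over $\gf_q$ with $q+1+\tau$ points. For $f=Y(X^3+\alpha_1XY^2+\alpha_0Y^3)$, the sum in (\ref{eq:ell}) equals $\tau$, and $j\in\{1,2,4\}$. There are $16\sqrt q/5$ such integers $\tau$, so at least $16\sqrt q/15$ of them share the same $j$. They give distinct positive weights. This proves (ii). \qquad$\square$

\section{Appendix I: Proposition \ref{key} for $s=1$}\label{sec-app1}

Now $r=m+b$ with $1\le b\le m$. We attach to $H$ a polynomial matrix and estimate the degrees in its kernel in two ways.

Setting $Y=1$, we regard $R_D$ as the space of polynomials in $X$ of degree at most $D$. The value at the point $\infty$ is the coefficient of $X^D$. Let $f_1,\ldots,f_r$ be an $\gf_\ell$-basis of $H$ and put $\mathbf f:=(f_1,\ldots,f_r)$. For a vector $\mathbf v$ over $\gf_q(X)$, let $\mathbf v^{[i]}$ be obtained by raising every entry to the power $\ell^i$.

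We use Moore's determinant formula \cite[Lemma 3.51]{LN}, which is a polynomial identity over $\gf_\ell$: the determinant of $(y_i^{\ell^{j-1}})_{1\le i,j\le u}$ is the product of the linear combinations $\sum_i\lambda_iy_i$, taken over all non-zero $(\lambda_i)\in\gf_\ell^u$ whose last non-zero entry is $1$. In particular,
\begin{equation}\label{eq:moore}
\mathbf f^{[0]},\mathbf f^{[1]},\ldots,\mathbf f^{[r-1]}\ \mbox{ are linearly independent over }\gf_q(X).
\end{equation}
Let $M$ be the $m\times r$ matrix with rows $\mathbf f^{[0]},\ldots,\mathbf f^{[m-1]}$, and let
\[\mathcal K:=\{\mathbf u\in\gf_q[X]^r:M\mathbf u=0\}.\]
This is a free $\gf_q[X]$-module of rank $b$. It is a direct summand of $\gf_q[X]^r$, since the quotient is torsion-free. The degree of a vector is the largest degree of its entries. Choose a basis $\mathbf u_1,\ldots,\mathbf u_b$ of $\mathcal K$ for which the sum of the degrees is least, and order it so that the degrees satisfy $\varepsilon_1\ge\cdots\ge\varepsilon_b$. This is a minimal basis in the sense of Forney \cite{For}; we reprove the properties that we need.

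\subsection{An upper bound for the degrees}

\begin{lemma}\label{lem-up}
$(\ell-1)(\varepsilon_1+\cdots+\varepsilon_b)\le D(q-1)-T(H)$.
\end{lemma}

\begin{proof}
For an $m$-subset $I$ of $\{1,\ldots,r\}$, let $M_I$ be the corresponding minor of $M$ and let $H_I$ be the $\gf_\ell$-span of the $f_i$ with $i\in I$. By Moore's formula, $M_I$ is a product of $(q-1)/(\ell-1)$ polynomials, one from each one-dimensional subspace of $H_I$. For $z\in\PP$, the evaluation map $H_I\to H(z)$ has a kernel of size at least $q/|H(z)|=\rho_z$. So at least $(\rho_z-1)/(\ell-1)$ of the factors vanish at $z$. For $z=\infty$ this means that they have degree less than $D$. Therefore
\[\Phi:=\prod_{z\in\gf_q}(X-z)^{(\rho_z-1)/(\ell-1)}\]
divides every $M_I$, and
\begin{equation}\label{eq:minor}
\deg(M_I/\Phi)\le\frac{D(q-1)-T(H)}{\ell-1}.
\end{equation}

Let $U$ be the $r\times b$ matrix with columns $\mathbf u_i$, and write $U_J$ for its $b\times b$ minors. They have no common factor, because $\mathcal K$ is a direct summand. The leading coefficient vectors of the $\mathbf u_i$ are linearly independent over $\gf_q$. Indeed, suppose that they satisfy a non-trivial relation with coefficients $\alpha_i$, and let $i_0$ be the least index with $\alpha_{i_0}\ne0$. Replacing $\mathbf u_{i_0}$ by $\sum_{i\ge i_0}\alpha_iX^{\varepsilon_{i_0}-\varepsilon_i}\mathbf u_i$ would give a basis with a smaller sum of degrees. It follows that some minor $U_J$ has degree exactly $\varepsilon_1+\cdots+\varepsilon_b$.

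The row space of $M$ and the column space of $U$ are orthogonal complements in $\gf_q(X)^r$, so their complementary minors are proportional up to sign. Thus there is a non-zero $\varphi\in\gf_q(X)$ such that $M_I/\Phi=\pm\varphi\,U_{I^c}$ for all $I$, where $I^c$ is the complement of $I$. The left-hand sides are polynomials and the $U_{I^c}$ have no common factor, so $\varphi$ is a polynomial. Taking $I=J^c$ and using (\ref{eq:minor}) proves the lemma.
\end{proof}

\subsection{A lower bound for the degrees}

The next lemma uses the fact that the coefficients of the $f_i$ lie in $\gf_q$. This forces a kernel vector of small degree to satisfy further equations.

\begin{lemma}\label{lem-low}
$\varepsilon_j\ge\ell^{m-j}$ for $1\le j\le b$.
\end{lemma}

\begin{proof}
Write $\mathbf f=\sum_\nu\mathbf v_\nu X^\nu$ with $\mathbf v_\nu\in\gf_q^r$. Fix $j$, and let $\mathbf u\in\mathcal K$ have degree less than $\ell^{m-j}$. For $m-j\le i\le m-1$ we have
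\[0=\mathbf u\cdot\mathbf f^{[i]}=\sum_\nu\left(\mathbf u\cdot\mathbf v_\nu^{[i]}\right)X^{\nu\ell^i}.\]
Each polynomial $\mathbf u\cdot\mathbf v_\nu^{[i]}$ has degree less than $\ell^i$, so no two summands have a monomial in common. Hence $\mathbf u\cdot\mathbf v_\nu^{[i]}=0$ for all $\nu$. Raise this equation to the power $\ell^j$. Since $\mathbf v_\nu^{[m]}=\mathbf v_\nu$, we obtain $\mathbf u^{[j]}\cdot\mathbf v_\nu^{[i+j-m]}=0$ for all $\nu$. As $i+j-m$ runs through $0,\ldots,j-1$, this gives
\[\mathbf u^{[j]}\cdot\mathbf f^{[i']}=0\qquad(0\le i'\le j-1).\]
Raising the equations $M\mathbf u=0$ to the power $\ell^j$ gives the same conclusion for $j\le i'\le m+j-1$. So $\mathbf u^{[j]}$ is orthogonal to $\mathbf f^{[0]},\ldots,\mathbf f^{[m+j-1]}$. Since $m+j\le r$, it follows from (\ref{eq:moore}) that $\mathbf u^{[j]}$ lies in a subspace of $\gf_q(X)^r$ of dimension $b-j$ which does not depend on $\mathbf u$.

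The vectors $\mathbf u_1^{[j]},\ldots,\mathbf u_b^{[j]}$ are linearly independent, because their maximal minors are powers of those of $U$. So at most $b-j$ of the $\mathbf u_i$ have degree less than $\ell^{m-j}$. This means that $\varepsilon_j\ge\ell^{m-j}$.
\end{proof}

By Lemmas \ref{lem-up} and \ref{lem-low},
\[T(H)\le D(q-1)-(\ell-1)\sum_{j=1}^b\ell^{m-j}=(D-1)(q-1)+\ell^{m-b}-1 .\]
This is Proposition \ref{key} for $s=1$. \qquad$\square$

\begin{exam}
Equality can hold without common zeros, so the spaces of Section \ref{sec-4} are not the only extremal ones. Let $m\ge2$, $D=\ell$ and
\[H=\{(\alpha X)^\ell-\alpha X+\alpha':\alpha,\alpha'\in\gf_q,\ \tr(\alpha')=0\}.\]
Then $\dim H=2m-1$, so $s=1$ and $b=m-1$. We have $\rho_\infty=1$, and $\rho_z=\ell$ for all $z\in\gf_q$. Hence $T(H)=q(\ell-1)$, which is the bound of Proposition \ref{key}. \qquad$\square$
\end{exam}

\section{Appendix II: Proposition \ref{key} for $s\ge2$}\label{sec-app2}

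Now $r=sm+b$ with $s\ge2$. Since $b\ge1$ and $r\le(D+1)m$, we have $s\le D$. We count the prime power divisors of all elements of $H$, as in Chebyshev's factorization of a factorial.

Let $P$ run through the irreducible forms in $\gf_q[X,Y]$, up to scalars. These are $Y$ and the homogenizations of the monic irreducible polynomials in $X$. Hence, for every $j\ge1$,
\begin{equation}\label{eq:primes}
\sum_{(P,i):\ i\deg P=j}\deg P=q^j+1 .
\end{equation}
For $i\ge1$ put $H[P^i]:=\{f\in H:P^i\mid f\}$. Every non-zero $f\in H$ has degree $D$, so unique factorization gives
\begin{equation}\label{eq:cheb}
D(\ell^r-1)=\sum_{P}\sum_{i\ge1}\deg P\cdot\left(|H[P^i]|-1\right).
\end{equation}
All the terms are non-negative. We keep only those with $i\deg P\le s$.

For such a pair $(P,i)$, the multiples of $P^i$ form a subspace of $R_D$ of codimension $i\deg P$ over $\gf_q$. Therefore
\[|H[P^i]|\ge\ell^rq^{-i\deg P}.\]
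If $P$ is linear and vanishes at $z\in\PP$, we can do better. In this case $|H[P]|=\ell^r/|H(z)|=\rho_z\ell^rq^{-1}$, and the multiples of $P^i$ have codimension $i-1$ among the multiples of $P$. So
\[|H[P^i]|\ge\rho_z\ell^rq^{-i}=\ell^rq^{-i}+(\rho_z-1)\ell^rq^{-i}.\]
Substituting these bounds into (\ref{eq:cheb}) and using (\ref{eq:primes}), we get
\[D(\ell^r-1)\ge\sum_{j=1}^s(q^j+1)\left(\ell^rq^{-j}-1\right)+T(H)\sum_{i=1}^s\ell^rq^{-i}.\]

Put $Q:=1+q+\cdots+q^{s-1}$. Since $\ell^r=\ell^bq^s$, the second sum equals $\ell^bQ$ and the first equals $s(\ell^r-1)-(q-\ell^b)Q$. Hence
\[\ell^bQ\cdot T(H)\le(D-s)(\ell^r-1)+(q-\ell^b)Q .\]
Since $\ell^r-1=\ell^b(q-1)Q+\ell^b-1$, this becomes
\[T(H)\le(D-s)(q-1)+\ell^{m-b}-1+\frac{(D-s)(1-\ell^{-b})}{Q}.\]
As $s\ge2$, we have $Q\ge q+1>D-s\ge0$, so the last term is less than $1$. All the other terms are integers, so it may be dropped. This completes the proof of Proposition \ref{key}. \qquad$\square$

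\section{Conclusions}\label{sec-conclusion}

The codes $\C(k,h,g)$ include those of \cite{XLZD} and, up to repetition, those of \cite{XL}. When $N=1$ we have given closed formulas for their weight distribution and for all their generalized Hamming weights, over every finite field and for any number of zeroes. For $2\le k\le n$, each of the two formulas holds if and only if $N=1$.

We have not determined the weight distribution when $N>1$. That problem is of a different nature. For $k=2$ it contains the weight distribution problem for all irreducible cyclic codes with a zero in $\gf_{q^2}$, and by (\ref{eq:ell}) it involves point counts on elliptic curves when $k=5$ and $N=2$. We also leave open whether Theorem \ref{thm2} remains true when the Reed--Solomon code is replaced by an arbitrary MDS code.

\end{document}
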